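\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand\Section[1]{\section{\bf #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Holey MOLS]{Complete sets of holey latin squares\\ and a halving construction for MOLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $n$ is not a prime power, the known infinite families of mutually orthogonal latin squares, or MOLS, of order $n$ contain $O(\sqrt n)$ squares, even if equal-sized holes are allowed. We break this barrier for squares with holes. The Suzuki groups yield $q^2-1$ holey MOLS of type $(q-1)^{q^2+1}$; this is more than $n^{2/3}$ squares, and is the most possible. We also reach the upper bound for type $((q-1)/2)^{q+1}$, for every odd prime power $q$, by identifying opposite points of an affine plane. As consequences, we obtain three families of ordinary MOLS and improve the MOLS table to $N(145)\ge 8$, $N(180)\ge 8$, $N(264)\ge 10$ and $N(364)\ge 12$.
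\end{abstract}

\maketitle
\hrule

\Section{Introduction}

A \emph{latin square} of \emph{order} $n$ is an $n\times n$ array on $n$ symbols in which each symbol appears once per row and once per column. Two such squares are \emph{orthogonal} if their corresponding cells display all $n^2$ ordered pairs of symbols. We write $N(n)$ for the largest number of \emph{mutually orthogonal latin squares}, or `MOLS', of order $n$. For $n>1$ we have $N(n)\le n-1$, and a set of $n-1$ MOLS amounts to a projective plane. Finite fields supply such sets for prime powers, and direct products then give a bound for every order \cite{MacNeish}.

\begin{thm}[MacNeish]
If $q$ is the smallest of the prime powers in the factorization of $n>1$, then $N(n)\ge q-1$.
\end{thm}

Dukes and Ling \cite{DL} gain one square over this bound for certain products of three factors. Recursive constructions and sieves give $N(n)\ge n^{1/14.8}$ for large $n$ \cite{CES,Wilson,Beth}, with $14.8$ later lowered to $14.3$ \cite{Lu}. Bounds for individual orders are collected in \cite{Handbook}, and Rosin \cite{Rosin} has recently improved 33 of them.

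Away from prime powers, these methods all stop near $\sqrt n$ squares. There is a simple reason. They assemble a design from smaller ones, and a proper subdesign of order $m>1$ in a set of $t$ MOLS of order $n$ forces both $m\ge t+1$ and $n\ge (t+1)m$.

The picture is the same for squares with holes \cite{DS}. Divide $n=hg$ symbols into $g$ \emph{holes} of size $h$, and leave empty each cell whose row and column belong to the same hole. The largest number of \emph{holey} MOLS of this \emph{type} $h^g$ (defined precisely below) is written $N(h^g)$. It is at most $g-2$, and we call a set of $g-2$ squares \emph{complete}. For $h=1$, complete sets again amount to projective planes. Deleting a point from an affine plane gives a complete set of type $(q-1)^{q+1}$, as in \cite{BSP}, but this has only about $\sqrt n$ squares. Little is known when the holes are small. For instance, in the table of Abel, Bennett and Ge \cite{ABG}, which covers $g\le 50$, no entry with $2\le h\le 6$ exceeds $7$; see \cite{BDD}.

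Our main result gives two infinite families of complete sets. The first has more than $n^{2/3}$ squares, although neither $n$ nor $g$ is a prime power. We know of no earlier family, with or without holes of equal size, that passes the exponent $1/2$ at orders other than prime powers. The holes of the second family can often be filled, which leads to about $\sqrt{n/2}$ ordinary MOLS at orders where MacNeish's Theorem gives only two or three.

\Section{Transversal Designs and Holes}

Let $X$ be a set of $n$ symbols. We regard a \emph{transversal design} TD$(k,n)$ as a family of $k$-tuples over $X$, called \emph{blocks}, such that in any two coordinates each ordered pair of symbols occurs in exactly one block. Using two coordinates to index rows and columns, a TD$(k,n)$ is the same thing as $k-2$ MOLS of order $n$. Coordinates can be deleted freely.

Now suppose some disjoint subsets of $X$ are designated as holes. Call an ordered pair of symbols \emph{split} if no hole contains both of its entries. In an \emph{incomplete} transversal design we require that, in any two coordinates, each split pair occurs in exactly one block and no other pair occurs. If there is a single hole, of size $h$, we write ITD$(k,n;h)$. If $X$ is partitioned into $g\ge 2$ holes of size $h$, we write HTD$(k,h^g)$. A set of $k-2$ holey MOLS of type $h^g$ is, by definition, what we obtain from an HTD$(k,h^g)$ on reading two coordinates as rows and columns. The entries of a block lie in different holes, so $k\le g$ and
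\begin{equation}\label{upper}
N(h^g)\le g-2.
\end{equation}

Sharply $2$-transitive sets of permutations give projective planes, and the same idea works with holes. Groups that are transitive on split pairs were used by Spera \cite{Spera} to build divisible designs, and are studied by Reid \cite{Reid}. We need the sharp case, but we do not need a group.

\begin{cons}\label{sharp}
Let $X$ be partitioned into $g\ge 2$ holes of size $h$, and let $\Phi$ be a set of permutations of $X$ which map holes to holes. Suppose that, for any two split pairs, exactly one member of $\Phi$ carries the first to the second. Then $N(h^g)=g-2$.
\end{cons}

To see this, pick one symbol $x_i$ from each hole and take the blocks $(\phi(x_1),\dots,\phi(x_g))$ for $\phi\in\Phi$. For $i\ne j$ the pair $(x_i,x_j)$ is split, so its images run once through all split pairs. We have an HTD$(g,h^g)$, and equality holds in \eqref{upper}.

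Our first supply of such permutations comes from the Suzuki groups. We use only the following standard facts; see also \cite[Chapter XI, \S3]{HB}.

\begin{thm}[Suzuki, \cite{Suzuki}]\label{suzuki}
Let $q=2^{2e+1}$ with $e\ge 1$. There is a group $G=\mathrm{Sz}(q)$ of order $(q^2+1)q^2(q-1)$ acting $2$-transitively on a set of $q^2+1$ points. If $\infty$ and $0$ are two of these points, then:
\begin{enumerate}
\item[(a)] the subgroup $H$ fixing both $\infty$ and $0$ is cyclic of order $q-1$;
\item[(b)] the stabilizer of $\infty$ is $UH$, where $U$ is a subgroup of order $q^2$ normalized by $H$, and $U\cap H=1$;
\item[(c)] some $w\in G$ interchanges $\infty$ and $0$ and satisfies $w^{-1}cw=c^{-1}$ for all $c\in H$.
\end{enumerate}
\end{thm}

The action of $G$ on the cosets of $U$ is not new. It underlies Tsiovkina's distance-regular graphs \cite{Tsiovkina}, and Schulz and Spera \cite{SS} obtain divisible designs from the associated geometry. The point for us is that letting $H$ act on the other side makes the action regular on split pairs. We can now prove the main result.

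\begin{thm}\label{main}
Complete sets of holey MOLS exist in the following cases.
\begin{enumerate}
\item[(i)] If $q=2^{2e+1}$ with $e\ge 1$, and $h=q-1$, then $N(h^{q^2+1})=q^2-1$.
\item[(ii)] If $q$ is an odd prime power and $h=(q-1)/2$, then $N(h^{q+1})=q-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Keep the notation of Theorem~\ref{suzuki}, and let $X$ be the set of left cosets $xU$ of $U$ in $G$. Since $U$ fixes $\infty$, the point $x(\infty)$ depends only on the coset $xU$. Put two cosets in the same hole when they give the same point. There are $q^2+1$ holes, each of size $[UH:U]=q-1$.

For $(y,c)\in G\times H$, define
$$\phi_{y,c}(xU)=yxc^{-1}U.$$
This is well defined because $c$ normalizes $U$, and it is an action of $G\times H$ on $X$. As $c$ fixes $\infty$, the map $\phi_{y,c}$ sends the hole belonging to a point $\omega$ onto the hole belonging to $y(\omega)$. So $G\times H$ permutes the split pairs.

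The cosets $U$ and $wU$ lie in the holes belonging to $\infty$ and $0$. Suppose $\phi_{y,c}$ fixes both cosets. Then $y$ fixes $\infty$ and $0$, so $y\in H$. From $yc^{-1}U=U$ we get $yc^{-1}\in U\cap H$, and hence $y=c$. By (c) we have $cw=wc^{-1}$, so
$$wU=cwc^{-1}U=wc^{-2}U.$$
Thus $c^2\in U\cap H=1$. The order of $H$ is odd, and therefore $y=c=1$.

It follows that the orbit of the split pair $(U,wU)$ has size
$$|G|\,|H|=(q^2+1)\,q^2\,(q-1)^2.$$
This is the total number of split pairs. So $G\times H$ acts regularly on them, and Construction~\ref{sharp} applies.

(ii) Let $X$ be the set of classes $\pm x=\{x,-x\}$ of nonzero vectors in $\F_q^2$. The one-dimensional subspaces divide $X$ into $q+1$ holes of size $h$, and $(\pm x,\pm y)$ is split exactly when $x,y$ are linearly independent. Choose a \emph{half-system} $S$, that is, a subset of $\F_q^\times$ containing exactly one of $s,-s$ for each $s\ne 0$. Let $\Phi$ consist of the permutations of $X$ induced by the $2\times 2$ matrices $M$ with $\det M\in S$. These map holes to holes.

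Take split pairs $(\pm x,\pm y)$ and $(\pm x',\pm y')$. Exactly four matrices carry the first to the second. They are $\pm M$ and $\pm M'$, where
$$Mx=x',\quad My=y',\qquad M'x=x',\quad M'y=-y'.$$
We have $\det(-M)=\det M$ and $\det(\pm M')=-\det M$. So exactly two of the four have determinant in $S$. These two are negatives of each other, and they induce the same permutation of $X$. Again Construction~\ref{sharp} applies.
\end{proof}

\begin{cor}\label{barrier}
For infinitely many $n$ which are not prime powers, there is a complete set of more than $n^{2/3}$ holey MOLS of order $n$. The holes have size less than $n^{1/3}$, and the number of holes is not a prime power.
\end{cor}

\begin{proof}
Use Theorem~\ref{main}(i), with $n=(q-1)(q^2+1)$. The two factors are coprime and exceed $1$. So are the two factors of $q^2+1=(q+r+1)(q-r+1)$, where $r=2^{e+1}$, since both are odd and they differ by a power of $2$. Clearly $(q-1)^3<n$. Finally, $n^2<(q^2-1)^3$ reduces to $(q^2+1)^2<(q-1)(q+1)^3$, and in turn to $q^2+q+1<q^3$, which holds.
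\end{proof}

\begin{ex}
The group $\mathrm{Sz}(8)$ gives $N(7^{65})=63$. These are $63$ squares of order $455=5\times 7\times 13$, each with only one cell in $65$ empty; MacNeish's Theorem gives four ordinary MOLS of this order. The next case is $N(31^{1025})=1023$. From part (ii) with $q=9,11,13$ we get
$$N(4^{10})=8,\qquad N(5^{12})=10,\qquad N(6^{14})=12.$$
\end{ex}

\Section{Filling the Holes}

To pass to ordinary MOLS we use a standard device, which goes back to Bose, Shrikhande and Parker.

\begin{cons}[see \cite{BSP,Handbook}]\label{fill}
Suppose there is an incomplete transversal design with $k$ coordinates and $n$ symbols, all of whose holes have size $h$.
\begin{enumerate}
\item[(a)] If a TD$(k,h)$ exists, then so does a TD$(k,n)$.
\item[(b)] If the holes partition the symbols and a TD$(k,h+1)$ exists, then so does a TD$(k,n+1)$.
\end{enumerate}
\end{cons}

For (a), place a TD$(k,h)$ on each hole. For (b), add one new symbol $\infty$ and place a TD$(k,h+1)$ on each hole together with $\infty$. Label each of these so that $(\infty,\dots,\infty)$ is a block, and keep only one copy of that block.

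In Theorem~\ref{main}(ii), every line through the origin was halved. It is also possible to halve just one line of the plane, and then there is only one hole. We start from a linear TD$(q,q^2)$ whose blocks record the value and a shifted slope of a quadratic. One family of blocks is discarded, and the pairs it covered are recovered by moving entries off the chosen line.

\begin{prop}\label{oneline}
Let $q$ be an odd prime power and $h=(q-1)/2$. There exists an ITD$(q,\,q(q-1)+h;\,h)$.
\end{prop}

\begin{proof}
Fix a half-system $S$. The symbols are the pairs $(u,v)\in\F_q\times\F_q^\times$, together with a hole $\{\infty_s: s\in -S\}$. Coordinates are indexed by $\F_q$.

We take one block for each pair $(f,b)$, where $f\in\F_q[x]$ has degree at most two, $b\in\F_q^\times$, and $f'+b$ is not the zero polynomial. Let $\eta$ be the coefficient of $x^2$ in $f$. Call a coordinate $a$ \emph{special} for $(f,b)$ if $f'(a)+b=0$. A block has at most one special coordinate, and if it has one then $\eta\ne 0$. The entry of the block in coordinate $a$ is
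$$
\begin{cases}
(f(a),\,f'(a)+b) & \text{if $a$ is not special},\\
(f(a),\,-2b) & \text{if $a$ is special and } b\eta\in S,\\
\infty_{b\eta} & \text{if $a$ is special and } b\eta\in -S.
\end{cases}
$$
In the middle case, note that $-2b=f'(a)-b$. No block has two entries in the hole.

Fix coordinates $a_1\ne a_2$ and put $d=a_2-a_1$. Every $f$ of degree at most two satisfies
\begin{equation}\label{quad}
f'(a_1)+f'(a_2)=\frac{2(f(a_2)-f(a_1))}{d}
\qquad\text{and}\qquad
f'(a_2)-f'(a_1)=2\eta d.
\end{equation}
Moreover, there is a unique such $f$ with prescribed values of $f'(a_1)$, $f'(a_2)$, and one of $f(a_1),f(a_2)$.

First consider the symbols $\infty_s$ in coordinate $a_1$ and $(u,v)$ in coordinate $a_2$. A block contains them exactly when
$$f'(a_1)=-b,\qquad f'(a_2)=v-b,\qquad f(a_2)=u,\qquad b\eta=s.$$
By \eqref{quad}, the first two conditions give $\eta=v/(2d)\neq 0$. So $b=s/\eta$, and then there is exactly one choice of $f$. The case with the coordinates exchanged is symmetric.

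Next consider $(u_1,v_1)$ in coordinate $a_1$ and $(u_2,v_2)$ in coordinate $a_2$. Put
$$\beta=\frac{v_1+v_2}{2}-\frac{u_2-u_1}{d},$$
and suppose that the block $(f,b)$ contains both symbols. If neither coordinate is special, then $v_1+v_2=f'(a_1)+f'(a_2)+2b$, and \eqref{quad} gives $\beta=b\ne 0$. If one of them is special, then $v_1+v_2=f'(a_1)+f'(a_2)$, and so $\beta=0$.

When $\beta\ne 0$, we must therefore have $b=\beta$, $f(a_1)=u_1$ and $f'(a_i)=v_i-b$ for $i=1,2$. These conditions determine $f$, and \eqref{quad} shows that $f(a_2)=u_2$. So exactly one block contains the pair.

When $\beta=0$, one of $a_1,a_2$ must be special. If it is $a_1$, we need
$$b=-v_1/2,\qquad f(a_1)=u_1,\qquad f'(a_1)=-b,\qquad f'(a_2)=v_2-b.$$
These conditions determine $(f,b)$, and \eqref{quad} gives $f(a_2)=u_2$ and $\eta=v_2/(2d)$. This block contains our pair if and only if
$$b\eta=-\frac{v_1v_2}{4d}\in S.$$
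Exchanging the two coordinates replaces $d$ by $-d$. So there is also one candidate with $a_2$ special, and it contains our pair if and only if $v_1v_2/(4d)\in S$. Since $S$ is a half-system, exactly one of the two candidates succeeds.
\end{proof}

\begin{thm}\label{mols}
Let $h\ge 2$ be an integer such that $2h+1$ is a prime power. Then
$$N\big(2h(h+1)\big)\ge N(h),\qquad N(2h^2+2h+1)\ge N(h+1),\qquad N\big(h(4h+3)\big)\ge N(h).$$
\end{thm}

\begin{proof}
Put $q=2h+1$. Both $N(h)+2$ and $N(h+1)+2$ are at most $h+2\le q$, so the designs in Theorem~\ref{main}(ii) and Proposition~\ref{oneline} have enough coordinates. The first has $h(q+1)=2h(h+1)$ symbols, and the two parts of Construction~\ref{fill} give the first two inequalities. The second has $q(q-1)+h=h(4h+3)$ symbols, and part (a) gives the third.
\end{proof}

The first and third inequalities are product theorems with no hypothesis on the number of MOLS for the cofactor $2(h+1)$ or $4h+3$. In particular, if $h$ and $2h+1$ are prime powers and $n=2h(h+1)$, then
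$$N(n)\ge h-1>\sqrt{n/2}-3/2,$$
whatever small primes divide $h+1$.

\begin{ex}
Take $h=11$ and $q=23$, and let $S$ be the set of nonzero squares in $\F_{23}$. The symbols are the $264$ classes $\pm x$ of nonzero vectors in $\F_{23}^2$. For each pair of matrices $\pm M$ with $\det M\in S$, form the block with entries
$$\pm M\binom{1}{a},\qquad a=0,1,\dots,11.$$
There are $264\times 253=66792$ such blocks. Placing a TD$(12,11)$ on each of the $24$ holes adds $2904$ more, for a total of $69696=264^2$. The result is a TD$(12,264)$, and so $N(264)\ge 10$.
\end{ex}

\begin{table}[h!]
$$\begin{array}{rcr|r|c|c}
\text{factorization} & & n~ & h & N_{\mathrm{HCD}}(n) & N(n)\ge\\
\hline
5\times 29 &=& 145 & 8 & 7 & 8\\
4\times 9\times 5 &=& 180 & 9 & 6 & 8\\
8\times 3\times 11 &=& 264 & 11 & 7 & 10\\
4\times 7\times 13 &=& 364 & 13 & 7 & 12
\end{array}$$
\caption{New bounds below order $500$ from Theorem~\ref{mols}.}
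\label{small}
\end{table}

Table~\ref{small} compares four cases of Theorem~\ref{mols} with the bounds $N_{\mathrm{HCD}}(n)$ in \cite{Handbook}. None of these orders is among those improved in \cite{Rosin}, and the other updates since \cite{Handbook} that are reported there concern orders below $120$. Table~\ref{large} shows how the bounds grow. For these larger orders we compare only with MacNeish's Theorem.

\begin{table}[h!]
$$\begin{array}{r|r|c|c||r|r|c|c}
n~ & h & \text{MacNeish} & N(n)\ge & n~ & h & \text{MacNeish} & N(n)\ge\\
\hline
685 & 18 & 4 & 18 & 2665 & 36 & 4 & 36\\
715 & 13 & 4 & 12 & 3444 & 41 & 2 & 40\\
1104 & 23 & 2 & 22 & 3451 & 29 & 6 & 28\\
1405 & 26 & 4 & 26 & 4705 & 48 & 4 & 48\\
1740 & 29 & 2 & 28 & 5724 & 53 & 3 & 52\\
2185 & 23 & 4 & 22 & 8065 & 63 & 4 & 63
\end{array}$$
\caption{Some larger cases of Theorem~\ref{mols}.}
\label{large}
\end{table}

We should be clear about what has not been proved. We do not improve the lower bound on $N(n)$ that holds for all large $n$. Theorem~\ref{main} and Proposition~\ref{oneline} are unconditional infinite families, but Theorem~\ref{mols} gives order $\sqrt n$ squares only when $N(h)$ or $N(h+1)$ is of order $h$. That happens infinitely often if, for instance, there are infinitely many Sophie Germain primes. Also, Corollary~\ref{barrier} does not carry over to ordinary MOLS by filling, because a hole of size $q-1$ has room for at most $q-2$ squares. Whether $N(n)/\sqrt n$ is unbounded as $n$ runs over the integers that are not prime powers remains open, as far as we know.

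Finally, it is natural to ask how small the holes of a complete set can be when their number $g$ is not a prime power. Hole size $1$ would be a projective plane of order $g$, and Theorem~\ref{main}(i) shows that hole size below $\sqrt g$ is possible. The Ree groups suggest $g^{1/3}$, but their two-point stabilizers have even order, so the step from $c^2=1$ to $c=1$ in our proof fails for them.

\end{document}
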